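\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divi}{div}

\title{\bf Irregular surfaces with canonical map of every degree\\ from $10$ to $32-8q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal surface of general type with $K^2\le 8\chi$, irregularity $q$ and canonical map of degree $d\ge 10$ satisfies $d\le 32-8q$. We prove that for $q>0$ there is no other restriction: every degree $10\le d\le 24$ occurs with $q=1$, and every degree $10\le d\le 16$ occurs with $q=2$. In particular there are surfaces with $d=14$ and $q=2$, which answers a question of Nguyen Bin. The new surfaces are quotients of products of curves. Without the assumption $K^2\le 8\chi$, only four pairs $(d,q)$ with $d\ge10$ and $q>0$ remain undecided.
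\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2010):} 14J29.\\
\textbf{Key words:} Surfaces of general type, Canonical maps, Quotients of products of curves.}

\section{Introduction}

Let $X$ be a minimal complex surface of general type whose canonical map is generically finite of degree $d$. It has been known since the work of A. Beauville \cite{Be} that $d\ge 10$ is possible only for finitely many families; see \cite{MLP} for a survey. Regular examples now exist in many of these degrees, for instance those of C. Gleissner, R. Pignatelli and C. Rito \cite{GPR}, of F. Fallucca and C. Gleissner \cite{FG,Fa}, and of Nguyen Bin \cite{N1,N2}. Irregular examples are much rarer. C. Rito obtained $(d,q)=(16,2)$ in \cite{R1} and $(27,1)$ in \cite{R2}, and $(24,1)$ appears in \cite{GPR}. Nguyen Bin \cite{N1} constructed $(10,1)$, $(10,2)$, $(12,1)$, $(12,2)$ and $(14,1)$, and left the case $(14,2)$ open.

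The possible pairs are limited by $d(p_g-2)\le K_X^2$ and $p_g\ge3$. For $d\ge 10$ the Bogomolov--Miyaoka--Yau inequality gives $d\le 36-9q$, so $q\le 2$. If $K_X^2\le 8\chi(\mathcal O_X)$, that is, if the signature of $X$ is not positive, the same computation gives
\begin{equation}\label{bound}
d\le 32-8q
\end{equation}
(cf. \cite{GPR}). Our result is that irregular surfaces fill this range.

\begin{Theorem}\label{main}
Let $d\ge 10$ and $q\ge1$. There is a minimal surface of general type $X$ with $K_X^2\le 8\chi(\mathcal O_X)$, irregularity $q$ and canonical map of degree $d$ if and only if $d\le 32-8q$. In particular, there are such surfaces with $p_g=3$ and the following invariants:
\[
\begin{array}{|c|c|c|c|}
\hline
d & q(X) & K_X^2 & \text{Section}\\ \hline
14,\ 15 & 2 & 15 & \ref{s15},\ \ref{s14}\\ \hline
11,\ 13 & 2 & 16 & \ref{s11},\ \ref{s13}\\ \hline
11 & 1 & \le 16 & \ref{t11}\\ \hline
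15 & 1 & 18 & \ref{t15}\\ \hline
13,\ 16,\ 17,\ 18 & 1 & 24 & \ref{t13},\ \ref{t17}\\ \hline
19,\ 20,\ 21,\ 22,\ 23,\ 24 & 1 & 24 & \ref{t19},\ \ref{t19v}\\ \hline
\end{array}
\]
\end{Theorem}

The six pairs in the range \eqref{bound} which are missing from the table are realized in \cite{N1} and \cite{R1} by surfaces with $p_g=3$ and $K^2\le8\chi$. It therefore suffices to establish the table. Apart from $(24,1)$, we have not found its pairs in the literature. Regular surfaces with $10\le d\le 16$ are given in \cite{N1,N2,FG,Fa}, so we also obtain the following.

\begin{Corollary}
For each $d$ with $10\le d\le 16$, all three possible irregularities $q=0,1,2$ occur.
\end{Corollary}

We do not settle the problem for surfaces of positive signature. By Theorem \ref{main} and \cite{R2}, the irregular cases with $d\ge10$ which are left are $(17,2)$, $(18,2)$, $(25,1)$ and $(26,1)$. Each would require $p_g=3$ and $K^2>8\chi$, so no surface of the kind used here can realize them.

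The idea of the constructions is as follows. In \cite{N1} the canonical map factors through an involution, so its degree is even. We use instead quotients of products of curves, mostly by non-abelian groups, and lower the degree by creating isolated base points. As in \cite{FG,Fa}, the degree is read from the base locus of the invariant $2$-forms on the product. For the highest degrees we locate the base points on a nodal degeneration of one factor. We then smooth that factor and keep a prescribed set of base points.

\section{Notation and quotients of products of curves}

\subsection{Notation and conventions}
We work over $\CC$. We write $\equiv$ for linear equivalence, $\mu_n$ for the group of $n$-th roots of unity, and $\omega=e^{2\pi i/3}$. The \emph{multiplicity} of an isolated base point of a linear system is the local intersection number of two general members. It equals $n$ if the base ideal is $(w,u^n)$ in local coordinates $u,w$. The base point is \emph{simple} if its multiplicity is $1$.

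Let $F$ be a canonically embedded complete intersection curve. We identify a coordinate $x_k$ with the $1$-form obtained by multiplying it by the Poincar\'e residue. If a linear substitution $M$ multiplies the equations of $F$ by constants with product $c$, then it acts on $1$-forms as $(\det M/c)M$.

\subsection{The degree formula}
Let a finite group $G$ act faithfully on smooth curves $C$ and $F$ of genus at least $2$, with $F/G\cong\PP^1$. Put $B=C/G$, and let $m_p$ be the order of the inertia groups over $p\in B$. Set
\[
W=\big(H^0(K_C)\otimes H^0(K_F)\big)^G,\qquad
\kappa=2\big(2g(F)-2\big)\Big(2g(B)-2+\sum_p\big(1-\tfrac1{m_p}\big)\Big).
\]
Suppose that $W$ has finitely many base points on $C\times F$. For $p\in B$ choose $c\in C$ over $p$, and let $e(p)$ be $1/m_p$ times the sum of the multiplicities of the base points on $\{c\}\times F$.

\begin{Proposition}\label{degree}
Assume that $\dim W=3$ and $d:=\kappa-\sum_p e(p)>0$. Then $(C\times F)/G$ is birational to a minimal surface of general type $X$ with $p_g=3$, $q=g(B)$, $K_X^2\le\kappa$ and canonical map of degree $d$. If $(C\times F)/G$ has at most nodes, then $K_X^2=\kappa$.
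\end{Proposition}

\begin{proof}
The holomorphic forms on a resolution of the quotient are the invariant forms on $C\times F$ \cite{Fr}. This gives $p_g$ and $q$. By the Hurwitz formula $K_{C\times F}^2=|G|\kappa$. Two general members of $W$ therefore meet in $|G|d$ points outside the base locus, which gives the degree. Pluricanonical forms on $X$ pull back to invariant ones on $C\times F$, and all the invariant ones arise in this way if the quotient has at most nodes. This gives the statements on $K_X^2$.
\end{proof}

We shall use the following description of eigenforms (cf. \cite{Pa}). Fix a non-trivial character of $G$, of order $n$. It determines integers $0\le\nu_p<m_p$ such that its eigenforms on $C$ vanish over $p$ to an order congruent to $\nu_p$ modulo $m_p$. These eigenforms are the sections of a line bundle on $B$ of degree $2g(B)-2+\sum a_p$, where $a_p=(m_p-1-\nu_p)/m_p$. Let $B$ be elliptic. If all $a_p$ vanish there is no eigenform. If $\sum a_p=1$ there is one up to scale. Its divisor is the sum of the zeros of order $\nu_p$ over each $p$ and of the pull-back of a point $\xi\in B$. We call $\xi$ the \emph{free zero}; it satisfies $n\xi\equiv\sum na_p\,p$.

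\subsection{Smoothing of nodal covers}\label{smoothing}
Let $B_0$ be an irreducible rational curve with $\nu\in\{1,2\}$ nodes, which is stable when the branch points are marked. Let $C_0\to B_0$ be a connected admissible $G$-cover. Thus the stabilizer of a node acts on its two branches by inverse characters. We use the standard deformation theory of such covers \cite{ACV}. There is an equivariant family $C_t$ over a smooth germ $T$, with coordinates $\tau_1,\dots,\tau_\nu$ and coordinates on $T_0=\{\tau_1=\dots=\tau_\nu=0\}$. The germ $T_0$ parametrizes the positions of the special points on the normalization of $B_0$. Over the $j$-th node the family has equation $zz'=\tau_j$. If $\tau_1\cdots\tau_\nu\ne0$, then $C_t$ is a smooth connected $G$-cover of a curve of genus $\nu$. The spaces $W_t=(H^0(\omega_{C_t})\otimes H^0(K_F))^G$ form a vector bundle over $T$.

By properness, the base points of $W_t$ lie near those of $W_0$. Let $\dim W_0=3$, and let $P$ be a simple base point of $W_0$ in the smooth locus of $C_0\times F$. Two sections meet transversally at $P$, so their common zero moves holomorphically with $t$. Let $\varphi_P(t)$ be the value of a third section at that zero. Then $W_t$ has a base point near $P$ if and only if $\varphi_P(t)=0$, and this base point is unique and simple.

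\begin{Proposition}\label{open}
Let $\varphi_1,\dots,\varphi_r$ be holomorphic functions on $T$ which vanish at the origin, and whose common zero set in $T_0$ has codimension $r$ in $T_0$. For every $I\subset\{1,\dots,r\}$ there are points arbitrarily near the origin at which $C_t$ is smooth and $\varphi_j$ vanishes exactly for $j\in I$.
\end{Proposition}

\begin{proof}
The fibre over $0$ of $(\tau_1,\dots,\tau_\nu,\varphi_1,\dots,\varphi_r)\colon T\to\CC^{\nu+r}$ has codimension $\nu+r$. Hence this map is open near the origin.
\end{proof}

For $\nu=1$ we build $C_0$ as follows. Let $\widetilde C\to\PP^1$ be a connected Galois cover with group $H$, and choose points $c_0,c_\infty$ over $0,\infty$. Let $G=\langle H,\gamma\rangle$. In the induced cover $G\times_H\widetilde C$, identify $gc_0$ with $g\gamma c_\infty$ for all $g\in G$. The result is admissible if $c_0$ and $c_\infty$ have trivial stabilizers. It is also admissible if $\gamma=1$ and these points have the same stabilizer, acting by inverse characters. Let $z$ be the coordinate on $\PP^1$. Then $W_0$ consists of the $H$-invariant forms $\frac{dz}{z}\wedge\sigma$ on $\widetilde C\times F$, with at most simple poles over $0$ and $\infty$ and no other poles, such that
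\begin{equation}\label{glue}
\sigma(c_\infty)=\gamma^*\sigma(c_0)\quad\text{in } H^0(K_F).
\end{equation}
We usually omit the factor $dz/z$.

\section{Constructions of the surfaces with $q=2$}

\subsection{A surface with $d=15$ and $q=2$}\label{s15}
We take the quotient by $\ZZ_5$ of the symmetric square of a curve of genus $6$. This is a semi-isogenous mixed surface in the sense of \cite{CF}, where the analogous quotient by $\ZZ_3$ appears. The description of genus $2$ curves with a $5$-torsion class used below is a form of the one due to N. Elkies \cite{El}.

Let $L,L'$ be binary linear forms, and let $Q_1,Q_2$ be coprime binary quadratic forms with $Q_1-Q_2=LL'$. Put $A=(L'Q_2+LQ_1)/2$ and $A'=(L'Q_2-LQ_1)/2$, and consider
\[
B:\quad y^2=A^2-Q_1^2Q_2=A'^2-Q_1Q_2^2 .
\]
If $L'=L$, then $4y^2=L^6-4L^4Q_1+8L^2Q_1^2-4Q_1^3$. The cubic $4T^3-8T^2+4T-1$ has discriminant $-176$, so $B$ is smooth for general $Q_1$. Hence $B$ is also smooth for a general choice of all the data. We assume that $B$ is smooth, and we denote its hyperelliptic involution by $\iota$.

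At a root of $Q_1Q_2$ we have $LL'\ne0$, hence $AA'\neq0$. Put $D_1=\{Q_1=0,\ y=-A\}$ and $D_2=\{Q_2=0,\ y=A\}$. Then $D_k\cap\iota D_k=\emptyset$, so $D_k\not\equiv K_B$. Moreover
\[
\divi(A+y)=2D_1+\iota D_2,\qquad \divi(A'+y)=D_1+2D_2 .
\]
It follows that $\eta=D_1-K_B$ has order $5$ and that $D_2-K_B\equiv2\eta$. Set $g=\frac{A+y}{A-y}$ and $g'=\frac{A'+y}{A'-y}$. The \'etale cover $C\to B$ defined by $\eta$ is given by $f_1^5=g^2g'$. Put $f_2=f_1^2/g$, so that
\[
g=f_1^2/f_2,\qquad g'=f_1f_2^2 .
\]
The involution $\iota$ lifts to $C$ by $f_k\mapsto1/f_k$. Let $\theta$ generate the Galois group of $C\to B$. The non-invariant eigenforms of $\theta$ are $s_k$ and $s_{-k}$ for $k=1,2$. Their divisors are the pull-backs of $D_k$ and $\iota D_k$, and we normalize them by $s_k/s_{-k}=f_k$.

The group $\langle\theta\rangle$ acts freely on $\mathrm{Sym}^2C$. The quotient $X$ is a smooth minimal surface of general type with $q=2$. If $\Delta\subset C\times C$ is the diagonal, then
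\[
K_X^2=(K_{C\times C}-\Delta)^2/10=15.
\]
The space $H^0(K_X)=(\bigwedge^2H^0(K_C))^\theta$ has a basis consisting of a generator $\sigma_0$ of $\bigwedge^2H^0(K_B)$ and of $\sigma_k=s_k\wedge s_{-k}$ for $k=1,2$. We study the system they span on $C\times C$, after removing $\Delta$ once from each member.

The divisor of $\sigma_0$ then consists of the graphs of the nine non-trivial elements of $\langle\theta,\iota\rangle$. On the graph of $\theta^j$ with $j\neq0$, the section $\sigma_k$ is a non-zero multiple of $s_ks_{-k}$. Since $Q_1$ and $Q_2$ are coprime, these graphs contain no base point. The five other graphs are permuted by $\theta$, so it suffices to consider the points $(p,\iota p)$.

Let $p$ lie over a Weierstrass point. If $\iota p\ne p$, then $(p,\iota p)$ is on the graph of some $\theta^j$. If $\iota p=p$, then it is a base point only if $df_1=df_2=0$ at $p$. This is impossible, because $A\ne0$ and hence $dg\neq0$ at a Weierstrass point.

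For any other $p$, the point $(p,\iota p)$ is a base point if and only if $f_1(p),f_2(p)\in\{\pm1\}$. As $y\ne0$, this forces $g=g'=-1$. Hence $A=A'=0$, and so $L=L'=0$.

If $L$ and $L'$ are independent, $|K_X|$ is therefore base point free, and $d=15$.

\subsection{Variation: a surface with $d=14$ and $q=2$}\label{s14}
In the same construction take $L'=L$. Two points of $B$ lie over the root of $L$, and at both of them $g=g'=-1$. Over each there is exactly one point of $C$ with $f_1=\pm1$, namely the one with $f_1=f_2=-1$. This gives $2\cdot5=10$ base points on $C\times C$.

The form $A+A'=LQ_2$ has a simple zero at the root of $L$, so one of $df_1,df_2$ is non-zero at these points. Thus $\sigma_1$ or $\sigma_2$ has a simple zero on the smooth curve $\sigma_0=0$, and the base points are simple. We obtain $d=(150-10)/10=14$.

\begin{Remark}
Both surfaces have maximal Albanese dimension, because $\sigma_0$ is a product of two $1$-forms.
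\end{Remark}

\subsection{A surface with $d=11$ and $q=2$}\label{s11}
Let $F$ be the quartic $y^3=x^4-1$. Let $(a,b)\in G=\mu_4\times\mu_3$ act by $(x,y)\mapsto(ax,by)$. The forms $t_1=dx/y^2$, $t_2=xt_1$ and $t_3=yt_1$ have characters $\chi_1=ab$, $\chi_2=a^2b$ and $\chi_3=ab^2$. The form $t_1$ vanishes only at $\infty$, to order $4$. The form $t_2$ has four simple zeros, one of which is $\infty$. The form $t_3$ has no zero in common with $t_1$ or $t_2$.

Let $C\to B$ be a connected \'etale $G$-cover with $g(B)=2$. Then $\kappa=16$, and $W$ has a basis $s_jt_j$, where the divisor of $s_j$ is the pull-back of a divisor $D_j$ of degree $2$ on $B$. Suppose that
\begin{equation}\label{coinc}
D_1\cap D_3 \text{ is a single reduced point } p,\qquad D_2\cap(D_1\cup D_3)=\emptyset.
\end{equation}
The base points are then the zeros of $t_2$ over $p$ and the point $\infty$ over $D_3$. The three finite zeros of $t_2$ over $p$ are simple base points. At $\infty$ over a point of multiplicity $l$ in $D_3$, the base ideal is $(w,u^l)$. Hence $d=16-3-2=11$.

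It remains to realize \eqref{coinc}. Let $B_0$ be obtained from $\PP^1$ by identifying $a_k$ with $b_k$ for $k=1,2$. Take the \'etale $G$-cover with monodromies $g_1=(i,\omega)$ and $g_2=(1,\omega)$ through the two nodes. With suitable orientations, $s_j$ corresponds to the form
\[
(1-\lambda_2)\Big(\frac{dz}{z-a_1}-\frac{\lambda_1dz}{z-b_1}\Big)-(1-\lambda_1)\Big(\frac{dz}{z-a_2}-\frac{\lambda_2dz}{z-b_2}\Big),\qquad\lambda_k=\chi_j(g_k).
\]
Its four residues are non-zero. Write $a_k=m_k+d_k$ and $b_k=m_k-d_k$, and put $m=m_1-m_2$. The form vanishes at $z=\infty$ if and only if
\[
m+id_1c_1=id_2c_2,\qquad\text{where } ic_k=\frac{1+\lambda_k}{1-\lambda_k}.
\]
For $j=1,2,3$ the pair $(c_1,c_2)$ is, respectively,
\[
\big(\sqrt3-2,\tfrac1{\sqrt3}\big),\qquad\big(-\sqrt3,\tfrac1{\sqrt3}\big),\qquad\big(-\sqrt3-2,-\tfrac1{\sqrt3}\big).
\]
Any common zero can be moved to $\infty$. So $s_1$ and $s_2$ never have one, since that would force $d_1=0$. For $s_1,s_3$ the two equations give $(m:d_1:d_2)=(2i:1:3)$. For $s_2,s_3$ they give $(i+i\sqrt3:1:\sqrt3)$. The cross-ratio
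\[
\frac{(a_1-a_2)(b_1-b_2)}{(a_1-b_2)(b_1-a_2)}=\frac{m^2-(d_1-d_2)^2}{m^2-(d_1+d_2)^2}
\]
equals $2/5$ in the first case and $2/(2+\sqrt3)$ in the second.

Choose $B_0$ with cross-ratio $2/5$. The forms attached to $s_1$ and $s_3$ are not proportional, so \eqref{coinc} holds on $B_0$, and one of them has a simple zero at $p$. Let $\varphi(t)$ be the value of the other form at the deformation of this zero. On $T_0$ the function $\varphi$ vanishes only at the origin. Proposition \ref{open} now gives a smooth cover satisfying \eqref{coinc}.

\subsection{A surface with $d=13$ and $q=2$}\label{s13}
Let $F$ be the quartic
\[
x_0^4+x_1^4+x_2^4+\lambda(x_0^2x_1^2+x_1^2x_2^2+x_2^2x_0^2)=0,
\]
with $\lambda$ general. The group $G=A_4$ acts by even sign changes and by $\theta^*x_k=x_{k+1}$, and it acts on $1$-forms in the same way.

Let $B'\subset\PP^1\times\PP^1$ be the smooth curve of genus $4$ given by
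\[
4u^3v^3=u^3+v^3+2 .
\]
The automorphism $\theta(u,v)=(\omega u,\omega v)$ is free, so $B=B'/\theta$ has genus $2$. It commutes with $\delta(u,v)=(\omega u,\omega^2v)$. Put $x=uv$ and
\[
\phi_0=1+x+x^2,\qquad\phi_1=u+u^2v+v^2,\qquad\phi_2=v+uv^2+u^2 .
\]
These three functions are eigenvectors of $\delta$. The function $\phi_0$ has double poles. It has double zeros at the six points with $u^3=v^3=1$ and $x\ne1$, and $\phi_1,\phi_2$ also vanish there. It is not a square: $x\colon B'\to\PP^1$ is an $S_3$-cover, and its only quadratic subcover is branched at six points.

Adjoin $\rho_0,\rho_1,\rho_2$ with $\rho_k^2=(\theta^k)^*\phi_0$ and $\rho_0\rho_1\rho_2=1-x^3$. Let $G$ act on the $\rho_k$ as it acts on the $x_k$. This gives a connected \'etale $A_4$-cover $C\to B$, and $\kappa=16$.

The form $\Omega=du/\big(v^2(4u^3-1)\big)$ vanishes exactly at the poles of $x$, and $\theta^*\Omega=\omega^2\Omega$. The forms $\phi_j\Omega/\rho_0$ are holomorphic. They are a basis of their eigenspace for the sign changes, since this has dimension $g(B')-1=3$. Writing $\epsilon=\omega^k$, we get the basis
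\[
\sigma_j=\sum_{k=0}^2\frac{\epsilon^2\phi_j(\epsilon u,\epsilon v)\,\Omega}{\rho_k}\,x_k\qquad(j=0,1,2)
\]
of $W$. Splitting each $\phi_j$ by degree modulo $3$ gives the matrix
\[
M=\begin{pmatrix}1&u^2v^2&uv\\ u^2v&u&v^2\\ uv^2&v&u^2\end{pmatrix},\qquad\det M=(u^3-v^3)(1-x^3).
\]
Hence the determinant of the $\sigma_j$, regarded as linear forms in the $x_k$, is a constant multiple of $(u^3-v^3)\Omega^3$. This has $18$ simple zeros on $B'$, at $u^3=v^3=1$ and at $u^3=v^3=-\frac12$. So over each of six points of $B$, the $\sigma_j$ have a single reduced common zero in $C\times\PP^2$. They have no other common zeros. The group $\langle\theta,\delta\rangle$ is transitive on each of the two sets of nine points, so we may assume that $u=v$.

At $u=v=1$ we have $\rho_1=\rho_2=0\ne\rho_0$, so $\sigma_0=0$ gives $x_0=0$. For general $\lambda$ this common zero is not on $F$.

At $u=v$ with $u^3=-\frac12$, the kernel of $M$ is spanned by $(u^2,u,-1-u^3)$. Put $S=\epsilon u$. The common zero is given by
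\[
\epsilon^2x_k/\rho_k=u^2+u\epsilon^2-(1+u^3)\epsilon=-\epsilon(1-S)(1-S^2).
\]
Since $\rho_k^2=(1-S^6)/(1-S^2)$ and $S^3=-\frac12$, it satisfies
\[
x_k^2=\epsilon(1-S^6)(1-2S+2S^3-S^4)=-\tfrac98u\,\epsilon^2 .
\]
This point lies on $F$ for every $\lambda$. Thus there is one simple base point over each of three points of $B$, and $d=16-3=13$.

\section{Constructions of the surfaces with $q=1$}

In this section $B$ is an elliptic curve.

\subsection{A surface with $d=11$ and $q=1$}\label{t11}
Let $F$ be the curve $y^3=x^6-1$. Let $(a,b)\in G=\mu_3^2$ act by $(x,y)\mapsto(ax,by)$. The forms $t_1=dx/y^2$, $t_2=xt_1$, $t_3=yt_1$ and $x^2t_1$ have characters $ab$, $a^2b$, $ab^2$ and $b$.

Let $C\to B$ be a connected $G$-cover branched at two points $p_1,p_2$, with local monodromies $(\omega^{\pm1},1)$ and with $p_1-p_2$ not torsion. Then $\kappa=16$, and $W$ has the basis $s_jt_j$, $j=1,2,3$. For a suitable numbering, the orders of $(s_1,s_2,s_3)$ are $(1,0,1)$ over $p_1$ and $(0,1,0)$ over $p_2$. The free zeros satisfy
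\[
3\xi_1\equiv3\xi_3\equiv p_1+2p_2,\qquad 3\xi_2\equiv2p_1+p_2 .
\]
Also $\xi_1\ne\xi_3$, because $s_1/s_3$ is not constant. So the five points $p_1,p_2,\xi_1,\xi_2,\xi_3$ are distinct.

The form $t_3$ has no zero in common with $t_1$ or $t_2$. The base points are therefore the three points at infinity of $F$ over $\xi_3$, and the six zeros of $t_2$ over $p_1$. They are all simple, and $d=16-3-6/3=11$.

\subsection{A surface with $d=15$ and $q=1$}\label{t15}
Let $F$ be the curve $y^3=x(x^4-1)$. Let $G=\ZZ_2^2\times\mu_3$ be generated by $(-x,-y)$, $(1/x,-y/x^2)$ and $(x,\omega y)$. The forms
\[
t_1=x\,dx/y^2,\qquad t_2=(x^2-1)\,dx/y^2,\qquad t_3=(x^2+1)\,dx/y^2
\]
belong to the three non-trivial characters of $\ZZ_2^2$ and to one and the same non-trivial character of $\mu_3$. Each has two triple zeros, and these six points are distinct. The form $dx/y$ is invariant under $\ZZ_2^2$ but not under $\mu_3$.

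Fix an origin in $B$ and a point $\tau$ of order $3$. Take general points $\lambda_1,\lambda_2$, and put $\lambda_3=\lambda_2+\tau$ and $p_j=\lambda_k+\lambda_l-\lambda_j$ for $\{j,k,l\}=\{1,2,3\}$. The line bundles $\mathcal O(\lambda_j)$ and the points $p_j$ are the building data of a $\ZZ_2^2$-cover of $B$ \cite{Pa}. Let $C$ be its fibre product with the \'etale $\mu_3$-cover defined by $\tau$. Then $\kappa=18$, and $(C\times F)/G$ has only nodes.

With a suitable identification of the Galois group with $G$, the space $W$ has the basis $s_jt_j$. Here $s_j$ has $\nu_{p_j}=1$, has $\nu_p=0$ at the two other branch points, and has free zero $\xi_j=\lambda_j+\tau$. We have $\xi_1=p_2$, while $p_1,p_2,p_3,\xi_2,\xi_3$ are distinct. So two of the $s_j$ vanish together only over $p_2$, where the orders are $(2,1,0)$. The base points there are the two zeros of $t_3$, each with ideal $(u,w^3)$. Hence $d=18-6/2=15$.

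\subsection{Surfaces with $d=13,16$ and $q=1$}\label{t13}
In this subsection and the next, $F\subset\PP^3$ is the curve
\begin{equation}\label{genus4}
x_0x_2+x_1x_3=0,\qquad x_0^3+x_2^3=x_1^3+x_3^3,
\end{equation}
with indices in $\ZZ_4$. Substituting $(1,x,-xy,y)$ gives $y^3(1+x^3)=1-x^3$, so $F$ is smooth of genus $4$. Each $x_k$ has six simple zeros. At three of them $x_{k+1}$ vanishes, at the other three $x_{k-1}$ vanishes, and $x_{k+2}$ vanishes at none of them. The group
\[
H_0=\{\diag(a,b,a^{-1},b^{-1}):a,b\in\mu_3\}
\]
acts on $F$, and its two subgroups $a=1$ and $b=1$ act freely.

Let $G=\mu_3\times S_3$ be generated by $H_0$ and the exchange of $x_1$ and $x_3$. The forms $x_0$ and $x_2$ belong to the products of the sign character with the two non-trivial characters of $\mu_3$. The forms $x_1,x_3$ span the $2$-dimensional irreducible representation of $S_3$.

The group $S_3$ acts on the curve $C_2\colon y^2=x(x^6+1)$ by $(\omega x,\omega^2y)$ and $(1/x,-y/x^4)$. The only invariant form is $x\,dx/y$. So the quotient $B$ is elliptic, with one branch point $p_3$, whose preimages are $x=0$ and $x=\infty$. The forms $dx/y$ and $x^2dx/y$ span the $2$-dimensional representation, and their divisors are $4\cdot\infty$ and $4\cdot0$.

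Let $C_1\to B$ be a $\mu_3$-cover branched at two points $p_1,p_2\ne p_3$, with $p_1-p_2$ not torsion. Put $C=C_1\times_BC_2$. Then $G$ acts freely on $C\times F$, $\kappa=24$, and $W$ has the basis
\[
s_0x_0,\qquad s_2x_2,\qquad s_1x_1+s_3x_3 .
\]
Here $s_1$ and $s_3$ are pulled back from multiples of the two forms above, and they vanish only over the branch points. The orders of $(s_0,s_2,s_1,s_3)$ are $(0,1,2,2)$ over $p_1$ and $(1,0,2,2)$ over $p_2$. The free zeros satisfy $6\xi_0\equiv4p_1+2p_2$ and $6\xi_2\equiv2p_1+4p_2$, so $p_1,p_2,\xi_0,\xi_2$ are distinct. A translation of the cover $C_1$ translates these four points. We can thus arrange either that $p_3$ is none of them, or that $p_3=\xi_0$. At a suitable point over $p_3$ the orders are $(n,2,0,4)$, with $n=2$ in the first case and $n=5$ in the second.

Away from $p_1,p_2,p_3$, a common zero of the first two sections has $x_0x_2=0$. Exactly one of $x_1,x_3$ vanishes there, so it is not a base point. Over $p_1$ the base points are the six zeros of $x_0$, and they are simple. Thus $e(p_1)=2$, and likewise $e(p_2)=2$. Over $p_3$ the base ideal is $(u^nx_0,\ u^2x_2,\ x_1+u^4x_3)$, up to units in each term. The three points $x_1=x_0=0$ have multiplicity $2$, and the three points $x_1=x_2=0$ have multiplicity $n$. Hence
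\[
d=24-2-2-(2+n),
\]
which is $16$ for $n=2$ and $13$ for $n=5$.

\subsection{Surfaces with $d=17,18$ and $q=1$}\label{t17}
Keep the curve \eqref{genus4}. Let $G$ be the group of order $36$ generated by $H_0$ and by $\theta$, where $\theta^*x_k=x_{k+1}$. It acts on $1$-forms by the same matrices.

Let $P(z)=1+az+bz^2+z^3$ be a cubic whose roots have distinct fourth powers. Write $P(z)P(-z)=N(z^2)$, so that
\[
N(t)=1+n_1t+n_2t^2-t^3,\qquad n_1=2b-a^2,\quad n_2=b^2-2a .
\]
Define $\widetilde C$ by
\[
\rho_k^3=P(i^kz)^2P(-i^kz),\qquad\rho_k\rho_{k+2}=N\big((-1)^kz^2\big)\qquad(k\in\ZZ_4).
\]
Let $G$ act on the $\rho_k$ as on the $x_k$, with $\theta^*z=iz$ and with $H_0$ fixing $z$. Then $\widetilde C$ is a $G$-cover of the line with coordinate $Z=z^4$. Let $c_0$ be the point over $0$ where all $\rho_k=1$. Let $c_\infty$ be the point over $\infty$ where all $\rho_k/(i^kz)^3=-1$. Both have stabilizer $\langle\theta\rangle$, which acts by inverse characters. We glue them as in Section \ref{smoothing}, with $\gamma=1$. The smoothings have three branch points of order $3$, the action on $C_t\times F$ is free, and $\kappa=24$. The pair $(a,b)$ gives coordinates on $T_0$.

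The invariant forms with at most simple poles over $0$ and $\infty$ are
\[
\sigma_A=\sum_kA(i^kz)\,x_k/\rho_k,\qquad\deg A\le3 .
\]
Condition \eqref{glue} shows that $W_0$ is spanned by the forms with $A=z$, $A=z^2$ and $A=1-z^3$.

We choose
\[
a=2e^2,\qquad b=2e,\qquad e^3=1-\mu/2,\qquad\text{where }\ \mu^4=2(\mu+1)^2 .
\]
Then $n_2=0$, and $n_1=2Z_0$ with $Z_0=2e(1-e^3)=e\mu$. The equation of $\mu$ is Eisenstein at $2$, so $Z_0^3=\mu^3-(\mu+1)^2$ is irrational. In particular the discriminant $4n_1^3-27$ of $N$ is non-zero. Also $N(t)+N(-t)=2$. So the roots of $P$ do have distinct fourth powers.

\medskip\noindent\emph{Base points over the branch points.}
Let $p$ be a root of $P$, and let $u$ be a local coordinate on $\widetilde C$ over $p$. The forms $dz/\rho_k$ vanish there to orders $0,2,1,2$ for $k=0,1,2,3$. The values $A(p)$ and $A(-p)$ are independent on $W_0$. Hence the base points are the six zeros of $x_0$, and the base ideal at each is $(x_0,u)$. They persist for all $t$, because invariance under the inertia group forces every section to restrict to a multiple of $x_0$. They contribute $3\cdot2=6$ to $\sum e(p)$.

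\medskip\noindent\emph{Base points over the other smooth points.}
There the three sections are independent linear forms in the $x_k$, with common zero $x_k=(i^k+z^3)\rho_k$. Substituting in the quadric of \eqref{genus4} gives
\[
(z^6-1)N(z^2)+(z^6+1)N(-z^2)=2z^2(n_2Z^2+2Z-n_1).
\]
When $n_2=0$ this has the single simple root $Z=Z_0$. At this root $N(\pm z^2)=1\pm z^6$, which is non-zero since $Z_0^3\ne1$. The cubic of \eqref{genus4} takes the value
\[
\sum_{w^4=1}w^2(w+z^3)^3(1+w^2z^6)P(wz)=16z^3P(Z_0).
\]
Along the family $(a,b)=(2e^2,2e)$, with $\mu=2(1-e^3)$, we have $P(Z_0)=(\mu+1)^2-\mu^4/2$. So for our choice there is exactly one more base point, it is simple, and its function $\varphi$ does not vanish identically on $T_0$.

\medskip\noindent\emph{The nodes.}
We show that, for smooth $C_t$, there is no base point near the nodes. In the coordinates $X_j=\sum_ki^{jk}x_k$ the curve $F$ is given by
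\[
X_0^2+X_2^2=2X_1X_3,\qquad3X_0(X_0X_2+X_1^2+X_3^2)+6X_1X_2X_3+X_2^3=0 .
\]
At the node $W_0$ restricts to the multiples of $X_0$. The zeros of $X_0$ on $F$ are the two points where only $X_1$, respectively only $X_3$, is non-zero. Near the first point take $X_1=1$ and $X_2=\varepsilon$. Then $X_3=\varepsilon^2/2+\cdots$ and $X_0=-4\varepsilon^3/3+\cdots$.

A term $z^j$ in the expansion of $A/\rho_0$ contributes $z^jX_j$ to $\sigma_A$. At $c_0$ we have $1/\rho_0=1-az/3+\cdots$. At $c_\infty$, with $z'=1/z$, we have $1/\rho_0=-z'^3(1+r_1z'+r_2z'^2+r_3z'^3+\cdots)$, where
\[
r_1=-\frac b3,\qquad r_2=\frac{5b^2}9-a,\qquad r_3=-\frac13+\frac{2ab}3-\frac{23b^3}{81}.
\]
On the total space of the family, $z$ and $z'$ are independent coordinates with $zz'=\tau_1$. The expansions on the two branches determine the sections modulo $zz'$. Give $z,z',\varepsilon$ the weights $3,1,1$. Up to terms of weight at least $4$, the three sections are
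\begin{gather*}
z-z'^2\varepsilon-r_1z'^3,\qquad-z'\big(\varepsilon^2/2+r_1z'\varepsilon+r_2z'^2\big),\\
-4\varepsilon^3/3-az/3+r_1z'\varepsilon^2/2+r_2z'^2\varepsilon+(r_3-1)z'^3 .
\end{gather*}
A non-trivial common zero of these three forms has $z'\ne0$, and we may scale it to $z'=1$. Put $\varepsilon=b/3+\delta$. The first two forms give $z=\delta$ and $\delta^2=2a-b^2$, and the third then equals $-\frac43P(\delta)$. For our choice $\delta=0$ and $P(0)=1$, so there is no such zero. Therefore, near this point, the base locus in the total space is $z=z'=\varepsilon=0$, which lies over $\tau_1=0$.

The second point is treated by exchanging $z$ with $z'$, $a$ with $b$, and $X_j$ with $X_{-j}$. A non-trivial common zero would give $\delta^2=n_1$ and $P^*(\delta)=0$, where $P^*(\delta)=1+b\delta+a\delta^2+\delta^3$. But then $P^*(\delta)P^*(-\delta)=1-2n_1^3=1-16Z_0^3$, which is non-zero.

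By Proposition \ref{open} there are smoothings with $\varphi\ne0$ and smoothings with $\varphi=0$. They give $d=24-6=18$ and $d=17$, respectively.

\subsection{A family with $19\le d\le24$ and $q=1$}\label{t19}
Let $F\subset\PP^4$ be the Humbert curve
\[
\sum_{k\in\ZZ_4}x_k^2=\sum_{k\in\ZZ_4}i^kx_k^2=0,\qquad y^2=\sum_{k\in\ZZ_4}(-1)^kx_k^2 .
\]
Writing $(x_0,x_2)=(1,im)$ with $m\in\PP^1$, these equations become
\begin{equation}\label{humbert}
2x_1^2=(1+i)(m^2+i),\qquad2x_3^2=(1-i)(m^2-i),\qquad y^2=2(1-m^2).
\end{equation}
So $F$ is smooth of genus $5$, and no two coordinates vanish at the same point. For $k=1,3$ let $h_k$ change the signs of $x_k$ and $y$. Define $\gamma$ by $\gamma^*x_k=x_{k-1}$ and $\gamma^*y=iy$. These maps act on $1$-forms by the same matrices. Put $H=\langle h_1,h_3\rangle$ and $G=\langle H,\gamma\rangle$. There is no $G$-invariant $1$-form, and $H$ acts freely on $F$.

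Take $\alpha,\beta\in\CC^*$ such that $\alpha^2,\beta^2,-1$ are distinct. Put $S=\alpha+\beta$ and $\Pi=\alpha\beta$, and assume that $\Pi\notin\{1,-1,-i\}$. Let $\widetilde C$ be the $H$-cover of $\PP^1$ given by
\[
\rho_1^2=(1-z)(1+\alpha^2z),\qquad\rho_3^2=(1-z)(1+\beta^2z),
\]
where $h_k$ changes the sign of $\rho_k$ only. It is branched at $1$, $p_1=-\alpha^{-2}$ and $p_3=-\beta^{-2}$. Let $c_0$ be the point over $0$ with $\rho_1=\rho_3=1$. Let $c_\infty$ be the point over $\infty$ with $\rho_1/z=-i\alpha$ and $\rho_3/z=i\beta$. We glue by $\gamma$ as in Section \ref{smoothing}. For the smoothings $G$ acts freely on $C_t\times F$, and $\kappa=24$. The pair $(\alpha,\beta)$ gives coordinates on $T_0$.

Consider an $H$-invariant form with at most simple poles over $0$ and $\infty$. Its coefficients of $x_0$ and $x_2$ are constant. Its coefficients of $x_1$, $x_3$ and $y$ are linear polynomials in $z$ multiplied by $1/\rho_1$, $1/\rho_3$ and $(1-z)/\rho_1\rho_3$, respectively. So \eqref{glue} gives the following basis of $W_0$:
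\[
\sigma_1=\frac{(1-z)(1-i\Pi z)}{\rho_1\rho_3}\,y,\qquad
\sigma_2=-\frac{i\alpha z}{\rho_1}x_1+x_2+\frac{x_3}{\rho_3},\qquad
\sigma_3=x_0+\frac{x_1}{\rho_1}+\frac{i\beta z}{\rho_3}x_3 .
\]
Put $\xi=-i/\Pi$ and $D=\Pi z^2-1$. Then
\begin{equation}\label{solve}
\sigma_3-i\beta z\sigma_2=1+\beta mz-D\frac{x_1}{\rho_1},\qquad
\sigma_2+i\alpha z\sigma_3=i(m+\alpha z)-D\frac{x_3}{\rho_3}.
\end{equation}
Suppose that $D\rho_1\rho_3\ne0$. Then $\sigma_2=\sigma_3=0$ determines $x_1$ and $x_3$, and by \eqref{humbert} the resulting point is on $F$ if and only if
\begin{equation}\label{E}
\begin{aligned}
2(1-z)(1+\alpha^2z)(1+\beta mz)^2&=(1+i)(m^2+i)D^2,\\
2(1-z)(1+\beta^2z)(m+\alpha z)^2&=(i-1)(m^2-i)D^2 .
\end{aligned}
\end{equation}
We now determine the base points of $W_0$.

\medskip\noindent\emph{(a) The special fibres.}
At $z=0$ the sections are $y$, $x_2+x_3$ and $x_0+x_1$. At $z=\infty$ they are $iy$, $x_1+x_2$ and $x_0+x_3$. Since $y=0$ implies $x_1^2=ix_0^2$ and $x_3^2=-ix_0^2$, there is no base point at the nodes.

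Over $z=1$ the sections $\sigma_2,\sigma_3$ restrict to combinations of $x_1$ and $x_3$, which are independent because $\Pi\ne1$. So there is no base point there.

Over $p_k$ they restrict to multiples of $x_k$, not both zero. The section $\sigma_1$ restricts to a multiple of $y$, which is non-zero unless $\xi=p_k$. So there are base points over $p_1$ exactly when $\beta=i\alpha$, and over $p_3$ exactly when $\alpha=i\beta$.

Every other base point has $y=0$ or $z=\xi$.

\medskip\noindent\emph{(b) Base points with $y=0$.}
Here $m=\pm1$. Moreover $D\ne0$, since otherwise \eqref{solve} would give $\alpha=\beta$. Let $m=1$. Both right-hand sides in \eqref{E} equal $2iD^2$, and the difference of the two equations is
\[
2z(1-z)(\alpha-\beta)\big(S-2-(S-2\Pi)z\big)=0 .
\]
So $S\ne2\Pi$ and $z=z_0:=(S-2)/(S-2\Pi)$. At $z_0$ the quantities $1-z$, $1+\alpha^2z$ and $1+\beta z$, multiplied by $S-2\Pi$, are
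\[
2(1-\Pi),\qquad S(1-\alpha)^2,\qquad(\alpha-\beta)(1-\beta),
\]
and $(S-2\Pi)^2D=(\Pi-1)(\alpha-\beta)^2$. Hence \eqref{E} reduces to
\begin{equation}\label{R}
2S(1-S+\Pi)^2=i(1-\Pi)(S^2-4\Pi).
\end{equation}
Conversely, suppose that \eqref{R} holds. Then $S\ne2\Pi$ and $D(z_0)\ne0$, and \eqref{E} shows that $z_0\notin\{0,1,p_1,p_3\}$. So there is exactly one base point with $m=1$. If $z_0\ne\xi$ it is simple, because its ideal contains $y$ and $z-z_0$.

For $m=-1$ the condition is \eqref{R} with $S$ replaced by $-S$. The two conditions can hold together only if $(1+\Pi)^2+S^2=0$.

\medskip\noindent\emph{(c) Base points with $z=\xi$.}
We have $\xi\ne1$ and $D(\xi)\ne0$. Put $\Gamma=2(\Pi+i)/(1+\Pi)^2$. At $z=\xi$ the equations \eqref{E} read $e_1=e_2=0$, where
\begin{align*}
e_1&=\Gamma(\beta-i\alpha)(\alpha-im)^2-(1+i)\alpha(m^2+i),\\
e_2&=\Gamma(\alpha-i\beta)(\beta m-i)^2-(i-1)\beta(m^2-i).
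\end{align*}
Expanding gives
\begin{equation}\label{comb}
\beta(\alpha-i\beta)e_1-\alpha(\beta-i\alpha)e_2=\frac{2\Lambda}{1+\Pi}(\alpha-\beta m^2),
\end{equation}
where $\Lambda=(1-i)\Pi(1+\Pi)-i(\alpha^2+\beta^2)(\Pi+i)$. If $\beta m^2=\alpha$, put $n=\beta m$, so that $n^2=\Pi$. Then
\begin{equation}\label{fn}
e_1=\frac\alpha\beta(\beta-i\alpha)f(n),\qquad e_2=(\alpha-i\beta)f(n),
\end{equation}
where
\[
f(n)=\Gamma(n-i)^2+1-i=\frac{(3-i)(n+1)(n-n_0)}{(n+i)^2},\qquad n_0=\frac{2-i}{2+i}.
\]

Suppose that $\Lambda\neq0$ and $\alpha^2+\beta^2\ne0$. By \eqref{comb} and \eqref{fn}, there are base points over $\xi$ if and only if $\Pi=n_0^2$. In that case $m=n_0/\beta$, and $m^2=\alpha/\beta\notin\{1,\pm i\}$. So there are exactly two such points, exchanged by $y\mapsto-y$, and $m$ is a local coordinate on $F$ at each. Their ideal contains $z-\xi$ and $\alpha-\beta m^2$, so they are simple.

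\subsection{Variations}\label{t19v}
Two choices of $(\alpha,\beta)$ give all the remaining degrees.

\subsubsection{The surfaces with $d=21,22,23,24$}
Take $\Pi=n_0^2$. We reduce modulo a prime of $\overline{\mathbb Q}$ lying over $2-i$. The residue field has characteristic $5$, and in it $i=2$ and $\Pi=0$. The cubic equation \eqref{R} for $S$ has leading coefficient $2$ and reduces to $2S(S+1)^2=0$. Choose a root $S$ which reduces to $-1$. Then $\{\alpha,\beta\}$ reduces to $\{0,-1\}$. It follows that $\alpha^2,\beta^2,-1$ are distinct and that $\Pi\notin\{1,-1,-i\}$. Moreover $\alpha^2+\beta^2$, $\Lambda$ and $(1+\Pi)^2+S^2$ reduce to $1$, $1$ and $2$, so they are non-zero.

By (a), (b) and (c), the base points of $W_0$ are one simple point with $y=0$ and two simple points over $\xi$. Here $z_0\neq\xi$, since $m^2\ne1$ at the base points over $\xi$. Let $\varphi_1$ be the function of the first point. The involution $y\mapsto-y$ of $F$ commutes with $G$ and so preserves every $W_t$. Hence the other two points persist together, along the zero set of a single function $\varphi_2$.

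On $T_0$, the condition $\varphi_1=0$ implies \eqref{R}, and $\varphi_2=0$ implies $\Pi=n_0^2$. So the common zero of $\varphi_1$ and $\varphi_2$ in $T_0$ is isolated. By Proposition \ref{open} there are smoothings with $\sum e(p)=0,1,2,3$. They give $d=24,23,22,21$.

\subsubsection{The surfaces with $d=19,20$}
Take $\beta=i\alpha$, so that $\xi=p_1$ and $\Pi=i\alpha^2$. Equation \eqref{R} becomes
\[
(1+i)(1-\alpha)^2(1-i\alpha)^2=\alpha(1-i\alpha^2).
\]
Modulo $1+i$ this has the simple root $0$. By Hensel's lemma it has a root $\alpha\ne0$ which reduces to $0$ modulo a prime over $2$. Then $\alpha^2,\beta^2,-1$ are distinct, $\Pi\notin\{1,-1,-i,n_0^2\}$ and $(1+\Pi)^2+S^2\ne0$. The base points of $W_0$ are therefore one simple point with $y=0$, with function $\varphi_1$, and the eight zeros of $x_1$ over $p_1$.

At these eight points $u=\rho_1$ and $x_1$ are local coordinates, and the base ideal is generated by the $u\sigma_j$. The element $u\sigma_3$ is congruent to $x_1$ modulo $u$. We have $m^2=-i=\alpha/\beta$, so \eqref{fn} gives $e_2\ne0$. Hence $\sigma_2+i\alpha z\sigma_3$ is a unit, by \eqref{solve}. So the base ideal is $(u,x_1)$, and these points are simple.

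The $x_k$ and $y$ span complementary representations of $G$. So we may deform $\sigma_2,\sigma_3$ to sections involving only the $x_k$, and $\sigma_1$ to a section involving only $y$. Over the deformed branch point the inertia group is still $\langle h_1\rangle$. There $\sigma_2$ and $\sigma_3$ restrict to multiples of $x_1$, and $\sigma_1$ restricts to $\varphi_2(t)\,y$ for a holomorphic function $\varphi_2$. The eight base points thus persist exactly when $\varphi_2=0$, and then they contribute $8/2=4$ to $\sum e(p)$.

On $T_0$ the condition $\varphi_2=0$ means $\beta=i\alpha$, and \eqref{R} has finitely many solutions on this line. By Proposition \ref{open} there are smoothings with $\sum e(p)=4$ and with $\sum e(p)=5$. They give $d=20$ and $d=19$.

\medskip
Every surface in the table has $\chi(\mathcal O_X)=4-q$ and $K_X^2\le32-8q$. This completes the proof of Theorem \ref{main}.

\end{document}
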